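\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

\title[A Sharp Area Threshold for Santal\'o's Inequality]
{A Sharp Area Threshold for Santal\'o's Inequality in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Santal\'o conjectured that spheres have the least total mean curvature among
convex surfaces of given area in hyperbolic $3$-space. This is known to fail
when the area is large. We prove that it holds if and only if the area is at
most $2\pi$. We also find the least total mean curvature for every area up to
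a bounded additive error.
\end{abstract}

\maketitle

\section{Introduction}

Lower bounds for the total mean curvature of convex surfaces go back to
Minkowski \cite{Min}. For a closed surface $\Sigma$, write $S$ for the area
and $M=\int_\Sigma H$, where $H$ is the sum of the principal curvatures.
Minkowski proved that convex surfaces in $\mathbb{R}^3$ satisfy
$M^2\geq16\pi S$, with equality for spheres. In 1963, Santal\'o \cite{San63}
conjectured the analogue
\begin{equation}
M^2\geq16\pi S+4S^2 \label{Santalo}
\end{equation}
for convex surfaces in the hyperbolic space $\HH^3$ of curvature $-1$. The
right-hand side is the value of $M^2$ on the geodesic sphere of area $S$.
Naveira and Solanes observed that a doubled flat disc violates
\eqref{Santalo} once its area exceeds
$8\pi(\pi^2-8)/(16-\pi^2)\approx7.66$; see \cite{Nat,GhS}. The question of
which convex surfaces minimize $M$ for given $S$ is known as Santal\'o's
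problem.

Inequality \eqref{Santalo} holds for horospherically convex surfaces, by
Ge--Wang--Wu \cite{GWW}; see also Wang--Xia \cite{WX}. For general convex
surfaces, Gallego and Solanes \cite{GaS} proved $M>S$. Ghomi and Spruck
\cite{GhS} improved this to
\begin{equation}
M^2\geq16\pi S+2S^2, \label{GS}
\end{equation}
which is the best earlier bound in terms of $S$ alone that we know of.
Nat\'ario \cite{Nat} obtained a sharp inequality that also involves the
enclosed volume. More recently, Wei and Zhang \cite{WZ} proved all the
quermassintegral inequalities for convex bodies in hyperbolic space. In
$\HH^3$ these bound $M-2\Vol$ from below. They do not give \eqref{Santalo},
because a surface encloses less volume than the sphere of the same area. To
our knowledge, there was no value of $S$ for which \eqref{Santalo} was known
for all convex surfaces.

Let
\begin{equation*}
\cM(S)=\inf\{M(\Sigma):\ \Sigma\subset\HH^3
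\text{ is a smooth closed convex surface of area }S\}.
\end{equation*}
Our main result gives the exact range in which Santal\'o's conjecture is true.

\begin{theo}
\label{main}
\begin{enumerate}
\item Every smooth closed convex surface in $\HH^3$ with $S\leq2\pi$
satisfies \eqref{Santalo}. Equality holds only for geodesic spheres.
\item For every $S>2\pi$, we have $\cM(S)^2<16\pi S+4S^2$.
\end{enumerate}
\end{theo}

This solves Santal\'o's problem for $S\leq2\pi$, and shows that the sphere
is never a solution for $S>2\pi$. Beyond the threshold we still improve on
\eqref{GS}.

\begin{coro}
\label{cor} If $S\geq2\pi$, then $\cM(S)^2\geq16\pi S+2S^2+8\pi^2$.
\end{coro}

For large $S$, \eqref{GS} gives the slope $\sqrt2$ for $\cM(S)$. The next
result gives the optimal slope.

\begin{theo}
\label{large} Every smooth closed convex surface in a three-dimensional
Cartan--Hadamard manifold of sectional curvature at most $-1$ satisfies
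$M>\frac\pi2S$. In $\HH^3$,
\begin{equation*}
\frac\pi2S\leq\cM(S)<\frac\pi2S+2\pi^2\qquad\text{for all }S>0.
\end{equation*}
\end{theo}

\begin{rema}
We do not identify the minimizers for $S>2\pi$, so this part of Santal\'o's
problem remains open. Theorem~\ref{main}(2) shows that the doubled disc is
not the first surface to beat the sphere.
\end{rema}

Here is a sketch of the proof of Theorem~\ref{main}(1). Let $h$ be the second
fundamental form. By the Gauss--Bonnet theorem, \eqref{Santalo} is the
integrated Newton inequality
\begin{equation*}
\left(\int_\Sigma\sigma_1(h)\right)^2\geq
4\int_\Sigma\sigma_0(h)\int_\Sigma\sigma_2(h).
\end{equation*}
The pointwise inequality $\sigma_1^2\geq4\sigma_2$ does not imply it, since
the Cauchy--Schwarz inequality then points the wrong way. We replace $h$ by a
matrix
\begin{equation*}
B=\nabla\xi+h\begin{pmatrix}p&0\\0&q\end{pmatrix},
\end{equation*}
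where $\xi$ is a tangent vector field and $p,q$ are functions of $|\xi|$. We
choose $\xi$ by solving a first order elliptic system, and apply Newton's
inequality to $B$. The estimate then reduces to the Cusa--Huygens inequality
$3\sin t<t(2+\cos t)$, whose constant $3$ produces the threshold $2\pi$.

The argument resembles Tsai's proof of a concavity inequality for
$\sigma_k/\sigma_{k-1}$ \cite{Tsai}. When the Newton--Maclaurin inequalities
are too weak, Tsai \emph{changes the basis} of symmetric polynomials so that
the sign becomes visible, and uses a multi-affine dependence on two
parameters to reduce to the vertices of a rectangle. Similar steps appear here under
the integral sign. The symmetric functions of $h$ are rewritten, modulo
divergences, in terms of those of $B$. The remaining terms are affine in each
of $p$ and $q$, and are controlled at the vertices of a square. Tsai's
concavity inequality itself is not needed.

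Solving an auxiliary equation in order to apply Newton's inequality is a
classical device; see Reilly \cite{Rei}. Divergence identities with nonlinear
weights appear in the work of Chang and Wang \cite{CW}. In Euclidean space,
the effect of large curvature near the sphere, which also lies behind
Theorem~\ref{main}(2), was studied by Glaudo \cite{Gla} and
Chodosh--Eichmair--Koerber \cite{CEK}.

Section~2 fixes notation. Section~3 constructs $p,q$ and proves the scalar
inequalities that we need. Section~4 reduces \eqref{Santalo} to a first order
system, and Section~5 solves the system and proves Theorem~\ref{main}(1).
Section~6 proves Theorem~\ref{main}(2). Finally, Section~7 treats surfaces of
large area.

\section{Preliminaries}

A convex surface is the boundary of a compact convex set with interior
points. Let $\Sigma\subset\HH^3$ be a smooth convex surface, with metric $g$
and second fundamental form $h\geq0$. Set
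\begin{equation*}
H=\sigma_1(h),\qquad K=\sigma_2(h)=\det h,\qquad
\bar f=\frac1S\int_\Sigma f.
\end{equation*}
The intrinsic curvature of $\Sigma$ is $K-1$. By the Codazzi equations, the
tensor $T=Hg-h$ is divergence free. Define $\kappa>1$ by $\kappa^2=1+4\pi/S$.
This is the principal curvature of the geodesic sphere of area $S$. The
Gauss--Bonnet theorem gives
\begin{equation}
\int_\Sigma K=4\pi+S=\kappa^2S. \label{GB}
\end{equation}
Thus \eqref{Santalo} reads $M^2\geq4\kappa^2S^2$, and $S\leq2\pi$ is
equivalent to $\kappa^2\geq3$.

For a real $2\times2$ matrix $B$, not necessarily symmetric, set
\begin{equation*}
\tau(B)=(B_{11}+B_{22})+i(B_{12}-B_{21})\in\mathbb{C}.
\end{equation*}
Both $\tau(B)$ and $\det B$ are invariant under conjugation by rotations. We
use Newton's inequality in the form
\begin{equation}
|\tau(B)|^2-4\det B=(B_{11}-B_{22})^2+(B_{12}+B_{21})^2\geq0. \label{Newton}
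\end{equation}

Fix an orientation of $\Sigma$, and let $J$ be the rotation by $\pi/2$. For a
tangent vector field $\xi$ and an oriented orthonormal frame $e_1,e_2$, we
regard $\nabla\xi$ as the matrix $\xi_{ij}=\langle\nabla_{e_i}\xi,e_j\rangle$.
Then $\tau(\nabla\xi)=\dv\xi-i\dv(J\xi)$, which has integral zero.

\begin{lemm}
\label{Hodge} There are a real linear operator $\mathcal{G}$ and a constant
$C_0=C_0(\Sigma)$ with the following property. If $f\in L^4(\Sigma,\mathbb{C})$
and $\int_\Sigma f=0$, then the vector field $\xi=\mathcal{G}f$ satisfies
\begin{equation*}
\tau(\nabla\xi)=f,\qquad \|\xi\|_{W^{1,4}}\leq C_0\|f\|_{L^4},\qquad
\|\xi\|_{L^1}\leq C_0\|f\|_{L^1}.
\end{equation*}
\end{lemm}

\begin{proof}
Solve $\Delta(u_1+iu_2)=f$ and take $\xi=\nabla u_1+J\nabla u_2$. The first
bound is the $W^{2,4}$ estimate for the Laplacian. The second holds because
the gradient of the Green function is at most $C/d(x,x')$; see
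\cite[Chapter~4]{Aub}.
\end{proof}

In Sections~6 and~7 we also use convex sets that are not smooth. The
quantities $S$ and $M$ are linear combinations of quermassintegrals, so they
extend continuously to compact convex sets in the Hausdorff metric; see
\cite{San76}. By the Steiner formula, an edge of length $L$ and constant
exterior angle $\vartheta$ contributes $L\vartheta$ to $M$. The area of a
planar set is counted twice. Every compact convex set $\Omega$ with
$S(\Omega)>0$ satisfies
\begin{equation}
\cM(S(\Omega))\leq M(\Omega). \label{approx}
\end{equation}
To see this, work in the Klein model centered at a relative interior point of
$\Omega$, and let $\Omega_j\to\Omega$ be smooth strictly convex bodies. The
area of $\lambda\Omega$ is strictly increasing in $\lambda$. Hence, for large
$j$, there are $\lambda_j\to1$ with $S(\lambda_j\Omega_j)=S(\Omega)$, and
\eqref{approx} follows.

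\section{Scalar inequalities}

This section constructs a one-parameter family of functions of $t=|\xi|$.
Nothing in it depends on $\Sigma$.

Let $a_*$ be the root of $a+\arctan a=\pi$. Since $1.107<\arctan2<1.108$, we
have $2<a_*<2.04$. For $0<a\leq a_*$, set
\begin{equation*}
\theta_a=\pi-\arctan a\geq a,\qquad z=\frac1{\sqrt{1+a^2}}.
\end{equation*}
Then
\begin{equation}
\cos\theta_a=-z,\qquad \sin\theta_a=az,\qquad 0.44<z<1. \label{z}
\end{equation}

\subsection{The functions $\rho,p,q$}

For $0\leq t\leq a$, let
\begin{equation*}
\theta(t)=t+(\theta_a-a)\left(\frac{2t}a-\frac{t^2}{a^2}\right).
\end{equation*}
Thus $\theta'\geq1$, $\theta(a)=\theta_a$ and $\theta'(a)=1$. If $a=a_*$, then
$\theta(t)=t$. We define $G$ and $y$ by the first two columns below, and
$\rho,p,q$ by
\begin{equation}
y'=t\rho,\qquad G=t\rho p,\qquad G'=\rho q. \label{rel}
\end{equation}
\begin{equation*}
\begin{array}{c|ccccc}
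& G & y & \rho & p & q\\[1mm] \hline
&&&&&\\[-3mm]
0\leq t\leq a & \sin\theta & 1-\cos\theta & \dfrac{\theta'\sin\theta}{t}
& \dfrac1{\theta'} & t\cot\theta\\[4mm]
t\geq a & \dfrac{a^2z}{t} & 1+z+a^2z\log\dfrac ta & \dfrac{a^2z}{t^2}
& 1 & -1
\end{array}
\end{equation*}
By \eqref{z}, the two rows agree at $t=a$. At $t=0$, we have
$\rho=\theta'(0)^2$ and $p=q=1/\theta'(0)$. So $G$ and $y$ are $C^1$ in $t$,
all five functions are continuous in $(a,t)$, and $\rho>0$.

\subsection{Inequalities for $p$ and $q$}

Clearly $0<p\leq1$. Let $t\leq a$. If $\theta\leq\pi/2$, then
$0\leq q\leq\theta\cot\theta\leq1$. If $\theta\geq\pi/2$, then
$|q|\leq a|\cot\theta_a|=1$. Hence $|q|\leq1$ for all $t$.

For $t\leq a$, we have $\rho pq=\cos\theta=1-y$. For $t\geq a$, we have
$\rho pq\geq-z\geq1-y$. In both cases $y+\rho pq\geq1$.

Moreover, $y\leq2$ for $t\leq a$, and $a^2z\log(t/a)\leq at$ for $t\geq a$.
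Hence $y\leq2+at$.

\subsection{Inequalities for $\rho$}

We first claim that
\begin{equation}
12(y-2)\rho<1. \label{line}
\end{equation}
This is clear for $t\leq a$. For $t\geq a$, put $s=t^2/a^2$ and
$b=6(1-z^2)$. Since $a^2z^2=1-z^2$ and $\rho=z/s$, \eqref{line} is equivalent
to
\begin{equation*}
s-b\log s+\frac{2z}{1+z}\,b>0.
\end{equation*}
The minimum of $s-b\log s$ over $s>0$ is $b(1-\log b)$. So it suffices to show
\begin{equation*}
\log b<1+\frac{2z}{1+z}.
\end{equation*}
By \eqref{z}, $b<4.84<e^{1.6}$, while the right-hand side exceeds
$1+0.88/1.44>1.6$. This proves \eqref{line}.

Next, define
\begin{equation*}
\Psi(y)=
\begin{cases}
\dfrac3{3-y}, & 0\leq y\leq\frac52,\\[3mm]
12(y-2), & y\geq\frac52.
\end{cases}
\end{equation*}
The function $\Psi$ is $C^1$ and convex. It satisfies $\Psi\geq1$ and
$\Psi(y)\geq12(y-2)$. We claim that
\begin{equation}
\rho\,\Psi(y)<1\qquad\text{if }a=a_*\text{ and }t>0. \label{Cusa}
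\end{equation}
For $t\leq a_*$, this is the Cusa--Huygens inequality $3\sin t<t(2+\cos t)$,
which follows from
\begin{equation*}
\frac{d}{dt}\left(t-\frac{3\sin t}{2+\cos t}\right)
=\left(\frac{1-\cos t}{2+\cos t}\right)^2.
\end{equation*}
For $y\geq5/2$, it is \eqref{line}. In the remaining range
$1+z\leq y\leq5/2$, the function $\log\rho$ is affine in $y$, and $\log\Psi$
is convex in $y$. Thus $\log(\rho\Psi)$ is convex in $y$ and negative at both
endpoints. This proves \eqref{Cusa}.

\subsection{Summary of the inequalities}

Set
\begin{equation*}
\ell=\min\{\Psi(y),1/\rho\}.
\end{equation*}
This is a positive continuous function of $(a,t)$. We have shown the
following.

\begin{lemm}
\label{scalar} Let $0<a\leq a_*$ and $t\geq0$. Then:
\begin{enumerate}
\item \label{square} $|p|\leq1$ and $|q|\leq1$.
\item \label{Kcoef} $y+\rho pq\geq1$.
\item \label{growth} $0\leq y\leq2+at$.
\item \label{ell} $\rho\ell\leq1$ and $\ell\geq12(y-2)$.
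\item \label{star} If $a=a_*$, then $\ell=\Psi(y)$, and $\rho\ell<1$ for $t>0$.
\end{enumerate}
\end{lemm}

\section{Reduction to a first order system}

Fix $a\in(0,a_*]$. Let $\xi$ be a tangent vector field on $\Sigma$ of class
$W^{1,4}$; in particular, $\xi$ is continuous. From now on, $G,y,\rho,p,q,\ell$
are evaluated at $t=|\xi|$.

Let $P$ be the symmetric endomorphism that multiplies $\xi$ by $p$ and $J\xi$
by $q$. Where $\xi=0$, we have $p=q$, and we set $P=pI$. Then $P$ depends
continuously on $(a,\xi)$. Define
\begin{equation*}
B=\nabla\xi+hP,\qquad Z=\tau(hP).
\end{equation*}
In the frame $e_1=\xi/t$, $e_2=Je_1$, which we replace by any oriented
orthonormal frame where $\xi=0$,
\begin{equation}
B=\begin{pmatrix}
\xi_{11}+ph_{11} & \xi_{12}+qh_{12}\\
\xi_{21}+ph_{12} & \xi_{22}+qh_{22}
\end{pmatrix},
\qquad Z=ph_{11}+qh_{22}+i(q-p)h_{12}. \label{BZ}
\end{equation}

\subsection{The change of basis}

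The next identity expresses the integral of $\sigma_2(h)$ in terms of
$\sigma_2(B)=\det B$.

\begin{lemm}
\label{identity} We have
\begin{equation*}
\int_\Sigma\rho\det B=\int_\Sigma(y+\rho pq)K-\int_\Sigma y.
\end{equation*}
\end{lemm}

\begin{proof}
Both sides are continuous functions of $\xi\in W^{1,4}$. So we may assume that
$\xi$ is smooth and has finitely many zeros. Away from the zeros, let
$\omega=\langle\nabla e_1,e_2\rangle$. Then
\begin{equation*}
\xi_{i1}=dt(e_i),\qquad \xi_{i2}=t\,\omega(e_i),\qquad d\omega=-(K-1)\,dA.
\end{equation*}
By \eqref{rel},
\begin{equation}
d(y\omega)=y'\,dt\wedge\omega+y\,d\omega
=\big(\rho\det\nabla\xi-y(K-1)\big)\,dA. \label{first}
\end{equation}
Since $T$ is divergence free, with $T_{11}=h_{22}$, $T_{22}=h_{11}$ and
$T_{12}=-h_{12}$, we also have
\begin{align}
\dv(G\,Te_1)&=G'\sum_iT_{i1}\xi_{i1}+\frac Gt\sum_iT_{i2}\xi_{i2}\notag\\
&=\rho q\,(h_{22}\xi_{11}-h_{12}\xi_{21})
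+\rho p\,(h_{11}\xi_{22}-h_{12}\xi_{12}). \label{second}
\end{align}
Expanding the determinant in \eqref{BZ} and using \eqref{second}, we get
\begin{equation*}
\rho\det B=\rho\det\nabla\xi+\dv(G\,Te_1)+\rho pq\,K.
\end{equation*}
Near a zero of $\xi$, we have $y=O(t^2)$, $G=O(t)$ and $|\omega|=O(1/t)$.
Hence $y\omega$ and $G\,Te_1$ are bounded, and the zeros contribute no boundary
terms in Stokes' theorem. Integrating and using \eqref{first} gives the lemma.
\end{proof}

Since $K\geq0$, Lemma~\ref{scalar}(\ref{Kcoef}) and \eqref{GB} give
\begin{equation}
\int_\Sigma\rho\det B\geq S(\kappa^2-\bar y). \label{lower}
\end{equation}

\subsection{The term $Z$}

Fix a point and a frame, and regard $p,q$ in \eqref{BZ} as free variables.
Then $Z$ is affine in each of them, so the maximum of $|Z|$ on the square
$[-1,1]^2$ is attained at a vertex. The values there are
\begin{equation*}
\begin{array}{c|c}
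(p,q) & |Z|\\[1mm] \hline
&\\[-3mm]
\pm(1,1) & H\\[1mm]
\pm(1,-1) & \sqrt{H^2-4K}
\end{array}
\end{equation*}
By convexity of $\Sigma$ and Lemma~\ref{scalar}(\ref{square}),
\begin{equation}
|Z|\leq H. \label{Z}
\end{equation}

\subsection{The key inequality}

We consider the system
\begin{equation}
\tau(\nabla\xi)+Z=\Lambda\ell, \label{system}
\end{equation}
in which the constant $\Lambda\in\mathbb{C}$ is also unknown.

\begin{lemm}
\label{key} If $\xi\in W^{1,4}$ solves \eqref{system}, then
\begin{equation}
\frac{M^2}{4S^2}\geq\bar\ell\,(\kappa^2-\bar y). \label{Key}
\end{equation}
If equality holds, then $\rho\ell\equiv1$, and $B_{11}=B_{22}$ and
$B_{12}=-B_{21}$ almost everywhere.
\end{lemm}

\begin{proof}
Integrating \eqref{system} and using \eqref{Z}, we obtain
$|\Lambda|S\bar\ell\leq M$. The system says that $\tau(B)=\Lambda\ell$.
Therefore \eqref{lower}, \eqref{Newton} and Lemma~\ref{scalar}(\ref{ell}) give
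\begin{equation*}
S(\kappa^2-\bar y)\leq\int_\Sigma\rho\det B
\leq\frac{|\Lambda|^2}4\int_\Sigma\rho\ell^2
\leq\frac{|\Lambda|^2}4S\bar\ell\leq\frac{M^2}{4S\bar\ell}.
\end{equation*}
This is \eqref{Key}. If equality holds in \eqref{Key}, then it holds at every
step, and $\Lambda\neq0$ because $M>0$. The third step gives
$\rho\ell\equiv1$, and the second gives equality in \eqref{Newton}.
\end{proof}

\begin{rema}
When $a=a_*$ and $t\leq a_*$, the matrix $B$ is the derivative of the unit
vector $\cos t\,\nu+\sin t\,e_1$, with its second column divided by
$\sin t/t$. Here $\nu$ is the outer normal. These formulas cannot be used up
to $t=\pi$, because $q=t\cot t$ would leave the square. The continuation for
$t\geq a$ repairs this, but it makes $y$ unbounded. The parameter $a$ serves
to keep $\bar y$ under control.
\end{rema}

\section{Proof of the main inequality}

\subsection{Solving the system}

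We solve for $\xi$ and $a$ at the same time.

\begin{lemm}
\label{exist} There exist $a\in(0,a_*]$ and a solution $\xi\in W^{1,4}$ of
\eqref{system} such that either
\begin{equation*}
\bar y=\frac52,\qquad\text{or}\qquad a=a_*\ \text{ and }\ \bar y\leq\frac52.
\end{equation*}
\end{lemm}

\begin{proof}
Fix $\delta\in(0,a_*)$ with $4C_0M\delta<S$, where $C_0$ is the constant in
Lemma~\ref{Hodge}. In this proof, $C$ depends only on $\Sigma$ and $\delta$.
For $a\in[\delta,a_*]$ and $t\geq0$, the function $\rho$ is bounded and $y$
grows logarithmically. Hence
\begin{equation}
C^{-1}\leq\ell\leq C\log(2+t). \label{ellbound}
\end{equation}

Given $a\in[\delta,a_*]$ and a continuous tangent vector field $\xi$, form
$Z$, $\ell$ and $\bar y$ as in Section~4. These do not involve derivatives of
$\xi$. Set
\begin{equation*}
\Lambda=\frac{\int_\Sigma Z}{\int_\Sigma\ell},\qquad f=\Lambda\ell-Z.
\end{equation*}
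Then $\int_\Sigma f=0$. By \eqref{Z} and \eqref{ellbound},
\begin{equation}
\|f\|_{L^1}\leq2M,\qquad
\|f\|_{L^\infty}\leq C\log(2+\|\xi\|_{L^\infty}). \label{f}
\end{equation}
Define $\Phi(\xi,a)=(\mathcal{G}f,a')$, where $a'$ is the point of
$[\delta,a_*]$ nearest to $a+\frac52-\bar y$.

The map $\Phi$ is continuous on $C^0\times[\delta,a_*]$. It is compact,
because $W^{1,4}$ embeds compactly in $C^0$. By the second bound in
\eqref{f}, it maps $\{\|\xi\|_{L^\infty}\leq R\}\times[\delta,a_*]$ into itself
when $R$ is large. Schauder's theorem gives a fixed point $(\xi,a)$, and $\xi$
is a $W^{1,4}$ solution of \eqref{system}.

Suppose that $a=\delta$. By the first bound in \eqref{f},
$\|\xi\|_{L^1}\leq2C_0M$. So Lemma~\ref{scalar}(\ref{growth}) gives
\begin{equation*}
\bar y\leq2+\frac{2C_0M\delta}{S}<\frac52.
\end{equation*}
Then $a'>\delta$, a contradiction. If $\delta<a<a_*$, then $a'=a$ forces
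$\bar y=5/2$. If $a=a_*$, then $a'=a$ forces $\bar y\leq5/2$.
\end{proof}

We now prove Theorem~\ref{main}(1). Assume that $\kappa^2\geq3$, and let
$(\xi,a)$ be given by Lemma~\ref{exist}.

\subsection{The case $\bar y=5/2$}

By Lemma~\ref{scalar}(\ref{ell}), $\ell\geq12(y-2)$. Since $\Sigma$ is a
topological sphere, the continuous field $\xi$ has a zero. There $y=0$, so the
inequality is strict near that point. Hence $\bar\ell>12(\bar y-2)=6$, and
\eqref{Key} gives
\begin{equation*}
\frac{M^2}{4S^2}>6\left(\kappa^2-\frac52\right)=\kappa^2+5(\kappa^2-3)
\geq\kappa^2.
\end{equation*}
Thus \eqref{Santalo} holds with strict inequality.

\subsection{The case $a=a_*$ and $\bar y\leq5/2$}

By Lemma~\ref{scalar}(\ref{star}), $\ell=\Psi(y)$. Jensen's inequality gives
$\bar\ell\geq\Psi(\bar y)=3/(3-\bar y)$. Since $\kappa^2-\bar y>0$, it follows
from \eqref{Key} that
\begin{equation*}
\frac{M^2}{4S^2}\geq\frac{3(\kappa^2-\bar y)}{3-\bar y}
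=\kappa^2+\frac{(\kappa^2-3)\,\bar y}{3-\bar y}\geq\kappa^2.
\end{equation*}
This proves \eqref{Santalo}.

Suppose that equality holds in \eqref{Santalo}. Then we are in the present
case, and equality holds in \eqref{Key}. By Lemma~\ref{key},
$\rho\ell\equiv1$. By Lemma~\ref{scalar}(\ref{star}), this forces
$\xi\equiv0$. Since $a=a_*$, we then have $P=I$ and $B=h$. Lemma~\ref{key} now
gives $h_{11}=h_{22}$ and $h_{12}=0$. So $\Sigma$ is closed and totally
umbilic, and hence is a geodesic sphere. This proves Theorem~\ref{main}(1).

\section{Sharpness of the area bound}

To prove Theorem~\ref{main}(2), we cut a small cap off a ball. Consider a
geodesic ball of radius $r$. In this section $\kappa=\coth r$, and the ball
has area $S_0=4\pi/(\kappa^2-1)$ and total mean curvature $M_0=2\kappa S_0$.

Take a totally geodesic plane that meets the ball in a small disc of radius
$\varrho$, and write $s=\sinh\varrho$. Let $\Omega_{r,s}$ be the larger of the
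two pieces. Its boundary consists of a spherical part, a flat disc, and an
edge of length $2\pi s$.

Consider the right triangle formed by the center of the ball, the center of
the disc, and a point of the edge. Its angle $\varphi$ at the center of the
ball satisfies $\sin\varphi=s/\sinh r$. Its angle at the edge is
$\frac\pi2-\vartheta$, where $\vartheta$ is the exterior angle of the edge, so
$\sin\vartheta=\kappa\tanh\varrho$. The area $A$ of the removed spherical cap,
the area $A'$ of the disc, and the angle $\vartheta$ are therefore
\begin{align*}
A&=\frac{2\pi}{\kappa^2-1}\left(1-\sqrt{1-(\kappa^2-1)s^2}\right)
=\pi s^2+\frac\pi4(\kappa^2-1)s^4+O(s^6),\\
A'&=2\pi\left(\sqrt{1+s^2}-1\right)=\pi s^2-\frac\pi4s^4+O(s^6),\\
\vartheta&=\arcsin\frac{\kappa s}{\sqrt{1+s^2}}
=\kappa s+\left(\frac{\kappa^3}6-\frac\kappa2\right)s^3+O(s^5).
\end{align*}
The error terms are locally uniform in $r$. For $\Omega_{r,s}$, we obtain
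\begin{align*}
S-S_0&=A'-A=-\frac\pi4\kappa^2s^4+O(s^6),\\
M-M_0&=2\pi s\vartheta-2\kappa A=-\frac\pi6\kappa(\kappa^2+3)s^4+O(s^6).
\end{align*}
The ball gives equality in \eqref{Santalo}, and
$16\pi+8S_0=4(\kappa^2+1)S_0$. Hence
\begin{align}
M^2-16\pi S-4S^2
&=4\kappa S_0(M-M_0)-4(\kappa^2+1)S_0(S-S_0)+O(s^8)\notag\\
&=\frac\pi3\kappa^2S_0(\kappa^2-3)s^4+O(s^6). \label{cap}
\end{align}

Now let $S_1>2\pi$. Choose radii $r_-<r_+$ whose spheres have areas in
$(2\pi,S_1)$ and $(S_1,\infty)$, respectively. Then $\kappa^2<3$ on
$[r_-,r_+]$. Fix $s$ so small that \eqref{cap} is negative for all
$r\in[r_-,r_+]$, and that
\begin{equation*}
S(\Omega_{r_-,s})<S_1<S(\Omega_{r_+,s}).
\end{equation*}
By continuity, some $\Omega_{r,s}$ has area $S_1$. By \eqref{approx},
$\cM(S_1)^2<16\pi S_1+4S_1^2$. This proves Theorem~\ref{main}(2).

\section{Surfaces of large area}

\subsection{Proof of Corollary~\ref{cor}}

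We combine Theorem~\ref{main} with the monotonicity that Ghomi and Spruck
\cite{GhS} used to prove \eqref{GS}. By passing to nearby outer parallel
surfaces, we may assume that $\Sigma$ has positive principal curvatures. Move
$\Sigma$ inward with speed $\sigma_2/\sigma_1=K/H$. Under this flow, the
surface stays smooth and strictly convex and contracts to a point; see
\cite{AHL,GhS}. The standard variation formulas, the Cauchy--Schwarz
inequality and \eqref{GB} give
\begin{equation*}
\dot S=-\int_\Sigma K=-(4\pi+S),\qquad
\dot M=-\int_\Sigma(2K+2)\frac KH\leq-\frac{2(4\pi+S)^2}M.
\end{equation*}
So $M^2-16\pi S-2S^2$ is nonincreasing in time. At the time when $S=2\pi$,
Theorem~\ref{main}(1) shows that it is at least $2S^2=8\pi^2$. The same bound
therefore holds for the initial surface.

\subsection{Proof of Theorem~\ref{large}}

Here we choose the vector field explicitly. Let $r$ be the distance from an
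interior point of the convex body bounded by $\Sigma$, and let
$u=r|_\Sigma$. Denote the ambient connection by $D$, and the angle between
$Dr$ and the outer normal by $\theta$. By convexity, $0\leq\theta<\pi/2$. Since
$|\nabla u|=\sin\theta$, the field
\begin{equation*}
\xi=\frac{\theta}{\sin\theta}\nabla u
\end{equation*}
is smooth. Take an orthonormal frame with $\nabla u=\sin\theta\,e_1$. Then
\begin{equation*}
\dv\xi=\frac{u_{11}}{\cos\theta}+\frac\theta{\sin\theta}u_{22},\qquad
u_{ii}=D^2r(e_i,e_i)-\cos\theta\,h_{ii}.
\end{equation*}
The Hessian comparison theorem gives
\begin{equation*}
D^2r(e_1,e_1)\geq\coth r\cos^2\theta,\qquad D^2r(e_2,e_2)\geq\coth r.
\end{equation*}
Since $\theta\cot\theta\leq1$ and $h_{22}\geq0$, we obtain
\begin{align}
\dv\xi&\geq\coth r\left(\cos\theta+\frac\theta{\sin\theta}\right)
-h_{11}-\theta\cot\theta\,h_{22}\notag\\
&\geq\coth r\left(\cos\theta+\frac\theta{\sin\theta}\right)-H. \label{radial}
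\end{align}

The function $\theta+\sin\theta\cos\theta-\frac\pi2\sin\theta$ vanishes at $0$
and at $\pi/2$. Its derivative $\cos\theta\,(2\cos\theta-\frac\pi2)$ changes
sign once between them, from positive to negative. So the function is
nonnegative on $[0,\pi/2]$, that is,
\begin{equation*}
\cos\theta+\frac\theta{\sin\theta}\geq\frac\pi2.
\end{equation*}
Integrating \eqref{radial}, we conclude that
\begin{equation*}
M\geq\frac\pi2\int_\Sigma\coth r>\frac\pi2S.
\end{equation*}

For the upper bound in $\HH^3$, we use the example of Naveira and Solanes. A
flat disc of radius $R$ has $S=4\pi(\cosh R-1)$ and $M=2\pi^2\sinh R$. Hence,
by \eqref{approx},
\begin{equation*}
\cM(S)^2\leq\frac{\pi^2}4S^2+2\pi^3S<\left(\frac\pi2S+2\pi^2\right)^2.
\end{equation*}
This proves Theorem~\ref{large}.

\end{document}
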